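\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sig}{\Sigma}
\newcommand{\x}{\times}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\sw}{\mathcal{SW}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hD}{\widehat{\Delta}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Exotic free actions on irreducible 4-manifolds]{Exotic free actions of finite groups on irreducible 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every nontrivial finite group has exotic free actions on a simply connected irreducible $4$-manifold with nontrivial Seiberg-Witten invariant. For groups of even order we obtain infinitely many, including infinitely many free involutions of the $K3$ surface. If fixed tori are allowed, we obtain infinitely many for every group.
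\end{abstract}
\maketitle

\section{Introduction}

This paper constructs exotic actions of arbitrary finite groups on simply connected smooth $4$-manifolds. We call a family of smooth actions of $G$ on $X$ \emph{exotic} if its members are all equivariantly homeomorphic while no two have conjugate images in $\Diff(X)$. Ue \cite{U} found infinite exotic families of free actions of every nontrivial finite group, on connected sums whose Seiberg-Witten invariants are zero. Fintushel, Stern and Sunukjian \cite{FSS} found infinite exotic families on manifolds with nontrivial Seiberg-Witten invariants. Their groups are cyclic and fix a surface, and they posed the problem of finding free examples.

Kim and Ruberman \cite{KR} extended the method of \cite{FSS} to certain actions of $\Z_m\oplus\Z_n$. More recently, Real Seiberg-Witten theory has given exotic involutions on $\mathbf{CP}^2$ \cite{Mi,HKM}, on many blown-up manifolds \cite{Ba}, on irreducible nonspin manifolds \cite{JT}, and on $S^2\x S^2$ \cite{Min}. All of these constructions knot a fixed surface. Many exotic manifolds with finite fundamental group are also known. Those of \cite{LLP,BSS,HNP}, for instance, are distinguished by their universal covers, so they do not yield actions on a single manifold. We prove the following.

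\begin{thm}\label{main}
Let $G$ be a nontrivial finite group. Each of the following exists on some closed, simply connected, irreducible $4$-manifold with nontrivial Seiberg-Witten invariant:
\begin{enumerate}
\item[(a)] an infinite exotic family of free $G$-actions, provided $|G|$ is even;
\item[(b)] an exotic family of $n$ free $G$-actions, for any prescribed $n$;
\item[(c)] an infinite exotic family of $G$-actions, each free outside a disjoint union of tori.
\end{enumerate}
\end{thm}

To our knowledge, no exotic pair of free actions on such a manifold was known before. The theorem stops short of the best conceivable statement in one respect: when $|G|$ is odd, our free families are arbitrarily large but finite.

Part (c) follows from an extension of the main theorem of \cite{FSS}.

\begin{thm}\label{branched}
Let $Y$ be a closed simply connected $4$-manifold with $b^+\ge1$, and let $\Sig\subset Y$ be a closed oriented surface, possibly disconnected, with $G=\pi_1(Y\sm\Sig)$ finite. Let $\Sig_0$ be a component of positive genus and nonnegative self-intersection whose meridian is nontrivial in $G$. Assume that $(Y,\Sig_0)$ has a nontrivial relative Seiberg-Witten invariant, and that some nonseparating simple loop on $\Sig_0$ has a pushoff which is nullhomotopic in $Y\sm\Sig$. Then the action of $G$ on the associated simply connected branched cover of $Y$ belongs to an infinite exotic family.
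\end{thm}

If $\Sig$ is connected and $G=\Z_d$, then the meridian generates $G$, and every loop has a nullhomotopic pushoff. Thus the embedded disk required in \cite[Theorem 1]{FSS} can be dropped.

Part (a) follows from the next result. The invariant $D(X,\sigma)$, built from Miyazawa's Real Seiberg-Witten degree, is defined in \S\ref{real}.

\begin{thm}\label{criterion}
Let a finite group $G$ act on a closed $4$-manifold $X$ so that the union of the free orbits is simply connected. If $D(X,\sigma)\neq0$ for some involution $\sigma\in G$, then the action belongs to an infinite exotic family.

The condition $D(X,\sigma)\ne0$ holds if $\sigma$ is free, $b^+(X)\equiv3\pmod4$, and there is a class $\kappa$ such that $\kappa^2=2e(X)+3\sign(X)$, $\sigma^*\kappa=-\kappa$, and $SW_X(\kappa)$ is odd.
\end{thm}

For $G=\Z_2$ with a fixed surface, this overlaps with \cite{JT,Min} and with an extension to spin manifolds announced in \cite{Min}. Our interest is in the free case.

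The simplest example is the $K3$ surface. The order of a group acting freely on $K3$ divides $1+b^+=4$, and $SW_{K3}(0)=\pm1$. So \emph{every free action of a nontrivial finite group on $K3$ belongs to an infinite exotic family}. In particular, the Enriques surface has infinitely many smooth structures whose universal cover is the standard $K3$ surface. The same is true of Hitchin's quotient of $K3$ by $\Z_2\oplus\Z_2$ \cite{Hi}.

Manifolds are smooth and oriented, and actions are smooth, effective and orientation-preserving. \emph{Irreducible} means that every connected sum decomposition has a homotopy sphere as a summand. To construct an infinite exotic family, it suffices to distinguish infinitely many actions up to orientation-preserving equivariant diffeomorphism, since a conjugacy class of subgroups accounts for at most $2|\Aut G|$ such classes.

\section{Surgery along circles and tori}\label{surgery}

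We use two operations on a $4$-manifold $W$. \emph{Circle surgery} replaces a neighborhood $S^1\x B^3$ of an embedded circle by the exterior $E_J$ of a $2$-knot $J\subset S^4$. A nonorientable version of this operation produces the fake projective spaces of Cappell and Shaneson \cite{CS}.

\emph{Knot surgery} \cite{FS2} replaces a neighborhood $T\x D^2$ of a torus by $S^1\x E_K$, where $E_K$ is the exterior of a knot $K\subset S^3$ and the longitude of $K$ is glued to $\partial D^2$. We write $\theta$ for the $S^1$ factor and $m_K$ for the meridian of $K$.

Call a $2$-knot \emph{Gluck trivial} if its Gluck twist is diffeomorphic to $S^4$. This property is preserved by reflection and by connected sum, since the Gluck twist on a sum is the sum of the Gluck twists. Twist-spun knots are Gluck trivial \cite{Go}.

\begin{prop}\label{trivial}
Circle surgery along a nullhomotopic circle, using a Gluck trivial $2$-knot and any gluing map, does not change the diffeomorphism type of $W$. The diffeomorphism can be taken to be the identity outside a ball.
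\end{prop}

\begin{proof}
Homotopic circles in a $4$-manifold are isotopic, so the circle is standardly embedded in a ball. Its exterior is $W\#(D^2\x S^2)$, and the surgered manifold is $W\#S$ with $S=E_J\cup(D^2\x S^2)$. By \cite{Gl}, $S$ is either $S^4$ or the Gluck twist on $J$.
\end{proof}

All our homeomorphisms come from the following observation. Its use with knot concordances is due to Kim \cite{K}.

\begin{prop}\label{scob}
Let $W$ be a compact connected $4$-manifold with finite fundamental group $G$. Let $P$ be a compact connected codimension zero submanifold of its interior, and let $V$ be a cobordism rel boundary from $P$ to $P'$. Put
\[ W'=(W\sm \operatorname{int}P)\cup P',\qquad Z=\big((W\sm \operatorname{int}P)\x I\big)\cup V. \]
Suppose that the inclusions of $W$ and $W'$ in $Z$ induce isomorphisms on $\pi_1$. Suppose also that $\pi_1(V)\to\pi_1(Z)$ factors through a group $Q\cong\Z$ or $\Z_2$ with $H_*(V,P;\Z[Q])=0$. Then the universal covers of $W$ and $W'$ are $G$-equivariantly homeomorphic rel boundary.
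\end{prop}

\begin{proof}
The complex $C_*(Z,W;\Z[G])$ is simple homotopy equivalent to
\[ \Z[G]\otimes_{\Z[Q]}C_*(V,P;\Z[Q]). \]
This is acyclic, and its torsion is zero because $\mathrm{Wh}(Q)=0$. Hence $Z$ is an $s$-cobordism rel boundary. As $G$ is finite, $Z$ is a topological product \cite[Theorem 7.1A]{FQ}. Lift the product structure to the universal cover.
\end{proof}

\begin{prop}\label{slice}
The conclusion of Proposition~\ref{scob} holds if $W'$ is obtained by knot surgery along $T$ with a slice knot $K$ and, for some integer $a$, the curve glued to $m_K+a\theta$ is nullhomotopic in the exterior of $T$.
\end{prop}

\begin{proof}
Let $U$ be the exterior of a concordance from the unknot to $K$, and let $V=S^1\x U$. The group $\pi_1(U)$ is normally generated by $m_K$. In $\pi_1(Z)$ we have $m_K=\theta^{-a}$, so $m_K$ commutes with the image of $\pi_1(U)$. Therefore $\pi_1(V)\to\pi_1(Z)$ factors through $H_1(V)=\pi_1(T\x D^2)$. By van Kampen's theorem, $\pi_1(W)\to\pi_1(Z)$ is an isomorphism. The same argument with $E_K$ in place of $U$ handles $W'$.

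Take $Q=H_1(V)/\langle m_K+a\theta\rangle$, which is infinite cyclic and generated by $\theta$. The $Q$-cover of $(V,T\x D^2)$ is $\R\x(U,S^1\x D^2)$, and this pair is acyclic.
\end{proof}

We next choose the $2$-knot used for Theorem~\ref{criterion}. Let $K_*$ be the Cappell-Shaneson $2$-knot whose exterior is the mapping torus of
\[ A=\begin{pmatrix}0&1&0\\0&1&1\\1&0&-2\end{pmatrix} \]
on the punctured $3$-torus. We rely on the following result of Kang, Park and Taniguchi \cite[Lemma 4.3 and Corollary 4.16]{KPT}, which is also the input to \cite{Min}:
\begin{quote}
\emph{$K_*$ is a knot in the standard $S^4$, its double branched cover is diffeomorphic to $S^4$, and its Miyazawa degree has absolute value $3$.}
\end{quote}

The lift $\wt K_*$ of $K_*$ to the branched cover is Gluck trivial. Indeed, its Gluck twist is one of the two Cappell-Shaneson spheres of the matrix $A^{-2}$, which has trace $6$ and satisfies $\det(A^{-2}-I)=1$. Gompf proved that both spheres are standard for every such matrix with trace between $-6$ and $9$ \cite[Theorem 3.2]{Gom}.

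From now on, set
\[ J=K_*\#(-K_*), \]
where $-K_*$ is the reflected knot, inverse to $K_*$ under concordance. The double branched cover $S_J$ of $J$ is diffeomorphic to $S^4$. The double cover $\wt E_J$ of $E_J$ is the exterior of the Gluck trivial knot $\wt K_*\#(-\wt K_*)$. When we use $J$ for circle surgery, we identify $\partial E_J$ with $S^1\x S^2$ by a normal framing of $J$.

\begin{prop}\label{topJ}
The conclusion of Proposition~\ref{scob} holds if $W'$ is obtained by circle surgery with $J$ along a circle representing an element of order two in $G$.
\end{prop}

\begin{proof}
Remove a trivial ball pair from $(S^4,K_*)$ and multiply by $I$. The result is a slice ball for $J$ with exterior $V\cong E_{K_*}\x I$. We regard $V$ as a cobordism rel boundary from $P=S^1\x B^3$ to $E_J$, the core of $P$ being a meridian $\mu$.

The double branched covers of $K_*$ and $J$ are simply connected. Hence adding the relation $\mu^2=1$ reduces both $\pi_1(V)$ and $\pi_1(E_J)$ to $\Z_2$. This relation holds in $\pi_1(W\sm P)=G$, so van Kampen's theorem gives $\pi_1(W')\cong\pi_1(Z)\cong G$.

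Take $Q=\Z_2$. The double cover of $V$ has the homotopy type of the exterior of $\wt K_*$, whose homology is carried by a meridian. Thus $H_*(V,P;\Z[Q])=0$.
\end{proof}

\section{Circle surgery and the Real Seiberg-Witten degree}\label{real}

Real Seiberg-Witten theory was introduced by Tian and Wang \cite{TW}. For free involutions it is Nakamura's $\mathrm{Pin}^-(2)$-monopole theory \cite{Na}. We use the integer invariant of Miyazawa \cite{Mi}, in the generality given by Baraglia \cite{Ba}.

Let $\sigma$ be an involution of a closed simply connected $4$-manifold $X$. A \emph{Real structure} on a spin$^c$ structure $\mathfrak s$ is an antilinear involution of the spinor bundles which covers $\sigma$ and is compatible with the metric and Clifford multiplication. Since $H^1(X)=0$, there is at most one up to isomorphism. The monopole map, restricted to invariant spinors and anti-invariant forms, has index
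\[ \tfrac18\big(c_1(\mathfrak s)^2-\sign(X)\big)-b^+(X)^{-\sigma}, \]
where $b^+(X)^{-\sigma}$ is the dimension of the $(-1)$-eigenspace of $\sigma$ on $H^+(X)$. Finite-dimensional approximation gives a stable homotopy class $\psi(X,\mathfrak s)$ of maps between spheres, defined up to sign. When the index is zero, this class is an integer $\deg(X,\mathfrak s)$.

Let $D(X,\sigma)$ be the maximum of $|\deg(X,\mathfrak s)|$ over the Real spin$^c$ structures of index zero, or $0$ if there are none. The maximum exists: the index determines $c_1(\mathfrak s)^2$, so by the usual curvature estimate only finitely many $\mathfrak s$ admit solutions. It is an invariant of orientation-preserving equivariant diffeomorphism.

The linear involution of $S^4$ fixing a $2$-sphere has degree $\pm1$. For any involution of $S^4$ fixing a $2$-sphere the degree is odd, and degrees multiply under connected sum at fixed points \cite[Propositions 1.3 and 1.9, Theorem 1.11]{Ba}. The degree of a $2$-knot is by definition that of its double branched cover. Consequently
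\begin{equation}\label{degJ} |\deg(S_J)|=3\,|\deg(-K_*)|\ge3. \end{equation}

\begin{prop}\label{growth}
Let $c\subset X$ be an invariant circle on which $\sigma$ acts freely. Form $(X',\sigma')$ by lifting circle surgery with $J$ along $c/\sigma$. Then
\[ D(X',\sigma')\ge3D(X,\sigma). \]
\end{prop}

\begin{proof}
We use Miyazawa's gluing theorem \cite[Theorem 2.12]{Mi}. It applies to an invariant decomposition $X_0\cup_M X_1$ of a closed Real spin$^c$ manifold, with $X_0$, $X_1$, $M$ connected, when these three spaces and the closed manifold have no anti-invariant first real cohomology. Fixed points are not required. It expresses $\psi$ as the duality pairing of the relative invariants of $X_0$ and $X_1$, which take values in the Real Floer spectra of $\pm M$.

Let $M=S^1\x S^2$ with the involution $(z,x)\mapsto(-z,x)$. Its first cohomology is invariant. Its Real spin$^c$ structure is unique, since such structures form a torsor over the second cohomology of the quotient with twisted integer coefficients, and this group is zero. The product metric is invariant and has positive scalar curvature. So the reducible is the only critical point, it is nondegenerate, and the Real Floer spectrum is a sphere. For decompositions along $M$, the relative invariants are therefore elements of the stable homotopy ring of spheres, and
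\[ \psi(X_0\cup_MX_1)=\pm\psi(X_0)\,\psi(X_1). \]

Let $B=S^1\x B^3$ be an invariant neighborhood of $c$ and $X_0$ its exterior. Let $B^*=D^2\x S^2$ with the involution $(z,x)\mapsto(-z,x)$. Then, equivariantly,
\[ X=X_0\cup B,\quad X'=X_0\cup\wt E_J,\quad S^4=B^*\cup B,\quad S_J=B^*\cup\wt E_J, \]
where the involution on $S^4$ is linear. None of these spaces has anti-invariant first cohomology, and $X'$ is simply connected by Proposition~\ref{trivial}.

Given a Real spin$^c$ structure $\mathfrak s$ of index zero on $X$, glue its restriction to $X_0$ to the Real spin structure on $\wt E_J\subset S_J$. This gives $\mathfrak s'$ on $X'$. It has index zero, because the surgery changes none of the terms in the index formula. Applying the gluing formula to the four decompositions, we obtain
\[ \deg(X',\mathfrak s')\deg(S^4)=\pm\deg(X,\mathfrak s)\deg(S_J). \]
Now use \eqref{degJ}.
\end{proof}

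\begin{prop}\label{nonzero}
Suppose that $\sigma$ is free and $b^+(X)\equiv3\pmod4$. Let $\kappa=c_1(\mathfrak s)$ satisfy $\kappa^2=2e(X)+3\sign(X)$ and $\sigma^*\kappa=-\kappa$. If $SW_X(\kappa)$ is odd, then $D(X,\sigma)\ne0$.
\end{prop}

\begin{proof}
Write $b^+=b^+(X)$. Since $\sigma$ is free, $1+b^+=2(1+b^+(X/\sigma))$. Hence
\[ b^+(X)^{-\sigma}=\tfrac12(b^++1)=\tfrac18\big(\kappa^2-\sign(X)\big), \]
and this number is even and positive.

We first show that $\mathfrak s$ has a Real structure. Choose an invariant metric and an anti-invariant perturbation with no reducible solutions. Because $\sigma^*\mathfrak s\cong\bar{\mathfrak s}$, there is an antilinear lift of $\sigma$ to the spinor bundles. It induces an involution on the space of irreducible configurations modulo gauge, and the Seiberg-Witten section is equivariant.

If this involution were free, the section would descend to a Fredholm section of index zero over the quotient, with compact zero set. Perturbing it there would show that $SW_X(\kappa)$ is even. So some irreducible configuration is fixed by an antilinear lift of $\sigma$. The square of that lift is a gauge transformation fixing an irreducible configuration, and hence is the identity. This is a Real structure, and it has index zero.

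Baraglia's localization formula \cite[Theorem 1.7]{Ba} compares $SW_X(\kappa)$ with the count $SW_R$ of Real solutions:
\[ SW_X(\kappa)\equiv\binom{2b^+(X/\sigma)}{b^+-1}SW_R(X,\mathfrak s)\pmod2. \]
The binomial coefficient is $1$, so $SW_R$ is odd. When the Dirac index is even and $b^+(X)^{-\sigma}>0$, the count $SW_R$ has an integer lift, and the degree is twice that lift \cite[Proposition 1.9]{Ba}. Thus $\deg(X,\mathfrak s)\equiv2\pmod4$.
\end{proof}

\section{Link surgery manifolds with symmetry}\label{link}

Let $N$ be a compact connected $3$-manifold whose boundary consists of $r\ge2$ tori. Following \cite{FS2,McT}, form $X(N)$ from $S^1\x N$ by capping each boundary component with the exterior of a regular fiber in the rational elliptic surface $E(1)$. The caps are simply connected, and every orientation-preserving diffeomorphism of the boundary of a cap extends over it, so the gluing maps do not matter.

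We assume that the boundary tori normally generate $\pi_1(N)$. Then $X(N)$ is simply connected, and
\[ e=12r,\qquad \sign=-8r,\qquad b^+=2r-1. \]
A free action on $N$ which permutes the boundary components freely extends to a free action on $X(N)$.

Put $\HH(N)=H_1(N;\Z)/\text{torsion}$. The map $h\mapsto S^1\x h$ identifies $\HH(N)$ with an isotropic subgroup of $H_2(X(N))$. To see that it is injective, take a properly embedded surface in $N$ which pairs nontrivially with $h$, and close it up in the caps.

We write $t^h$ for the element of a group ring corresponding to $h$, and we regard the Seiberg-Witten invariant as an element $\sw_X\in\Z[H_2(X)]$. Let $\hD_N\in\Z[\HH(N)]$ be obtained from the multivariable Alexander polynomial of $N$ by substituting $t^{2h}$ for $t^h$ and symmetrizing. It is well defined up to sign. The theorem of Meng and Taubes and the product formula along $T^3$ give
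\begin{equation}\label{MT} \sw_{X(N)}=\pm\hD_N; \end{equation}
see \cite{MeT,Ta,FS2,McT}. They also give the knot surgery formula: for simply connected manifolds with $b^+>1$, knot surgery along a homologically essential torus $T$ multiplies $\sw$ by $\Delta_K(t^{2[T]})$.

If $\hD_N\ne0$, then $X(N)$ is irreducible. Otherwise it would have a negative definite summand with $b_2>0$. By Donaldson's theorem and the blowup formula, two basic classes would then differ by a class of square $-4$. This is impossible, since all basic classes lie in an isotropic subgroup.

We also need the Torres formula \cite{Tu}. Suppose that $N$ is the exterior of a link in a $3$-manifold $N'$ with empty or toral boundary and $b_1(N')\ge2$. If the components $k$ of the link are nonzero in $\HH(N')$, then inclusion sends
\begin{equation}\label{torres} \hD_N\longmapsto\pm\hD_{N'}\prod_k(t^k-t^{-k}). \end{equation}

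\begin{prop}\label{three}
Let $G$ be a finite group and $\sigma\in G$ an involution. There is a manifold $N$ as above, with a free $G$-action permuting its boundary components freely, such that some $h\in\HH(N)$ with $\sigma_*h=-h$ has odd coefficient in $\hD_N$.
\end{prop}

\begin{proof}
We start with an algebraic remark. Let $\iota$ be an involution of a finitely generated free abelian group $\HH$. For an $\iota$-invariant element $p\in\Z_2[\HH]$, let $p_0$ be the sum of its terms $t^h$ with $\iota h=h$. Then $p=p_0+q+\iota q$ for some $q$. The elements $q+\iota q$ have no fixed terms, and they form an ideal in the ring of invariants. It follows that $p\mapsto p_0$ is multiplicative and commutes with equivariant homomorphisms of $\HH$.

For a $3$-manifold $N$ with an involution $\sigma$, take $\iota=-\sigma_*$ and $p=\hD_N\bmod2$. Call $N$ \emph{good} if $p_0\ne0$. This is the property we must arrange. The fixed part of
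\[ (t^k+t^{-k})(t^{\sigma k}+t^{-\sigma k}) \]
is $t^{k-\sigma k}+t^{\sigma k-k}$, and $\Z_2[\HH]$ is an integral domain. So \eqref{torres} gives the following rule.
\begin{itemize}
\item[$(*)$] If $N'$ is good, and $L\subset N'$ is an invariant link each of whose components $k$ satisfies $\sigma(k)\cap k=\emptyset$ and $\sigma_*[k]\ne[k]$ in $H_1(N';\Q)$, then the exterior of $L$ is good.
\end{itemize}
Our starting point is $T^3$ with the free involution $\tau(x,y,z)=(x+\frac12,-y,-z)$. It is good because $\hD_{T^3}=1$.

Let $M$ be a connected regular $G$-cover of a connected sum of copies of $S^1\x S^2$. We claim that $(T^3,\tau)$ is obtained from $(M,\sigma)$ by equivariant surgery on a link $L_0$ whose components are interchanged in pairs.

The double covers $M\to M/\sigma$ and $T^3\to T^3/\tau$ are both pulled back from a circle. For the first, this is because $\pi_1(M/\sigma)$ is free. Since $\Omega_3(S^1)=0$, the two covers extend over a connected oriented cobordism from $M/\sigma$ to $T^3/\tau$. Give it a handle decomposition without $0$- or $4$-handles. As $M$ is connected, the core of each $1$-handle can be closed up in $M/\sigma$ to a circle over which the cover is trivial. Surgery on this circle trades the $1$-handle for a $2$-handle, and the cover still extends. Treat the $3$-handles in the same way from the other end. The lifts of the attaching circles of the $2$-handles form $L_0$, proving the claim.

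By general position, we may enlarge $L_0$ to a $G$-invariant link $L\subset M$ whose components are permuted freely and normally generate $\pi_1(M)$. Let $N_0$ be its exterior. By the claim, $(N_0,\sigma)$ is also the exterior of a link $L'\subset T^3$ whose components are interchanged in pairs by $\tau$.

The map $H_1(N_0;\Q)\to H_1(T^3;\Q)$ is onto, and $\tau_*\ne1$. So the classes with $\tau$-invariant image form a proper subspace $F\subset H_1(N_0;\Q)$. Choose knots in $N_0$ whose classes span $H_1(N_0;\Q)$ and lie outside $\bigcup_{g\in G}gF$. In general position, their translates form a link $L_1$ whose components are freely permuted by $G$. None of its components has class in $F$. By $(*)$, the exterior $N_1$ of $L_1$ in $T^3$ is good.

Next, let $k$ be a component of $L'$, and suppose that $[k]=\tau_*[k]$ in $H_1(N_1;\Q)$. Then $k-\tau k$ bounds a rational $2$-chain disjoint from $L_1$. This chain defines a class in
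\[ H_2(T^3,L';\Q)\cong H^1(N_0;\Q). \]
The class is nonzero, since its boundary is nonzero in $H_1(L';\Q)$. But it vanishes on every component of $L_1$, and these span $H_1(N_0;\Q)$, a contradiction.

We may therefore apply $(*)$ again, and the exterior $N$ of $L'$ in $N_1$ is good. This $N$ is also the exterior of $L\cup L_1$ in $M$, so it has all the other required properties.
\end{proof}

\section{Free actions: Equivariant circle and knot surgery}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The second assertion is Proposition~\ref{nonzero}. For the first, let $X^\circ$ be the complement of an open invariant regular neighborhood of the nonfree orbits, and let $W=X^\circ/G$. Both $X^\circ$ and $X$ are simply connected, and $\pi_1(W)=G$.

Perform circle surgery with $J$ along a circle in $W$ representing $\sigma$. Take the universal cover and restore the regular neighborhood. By Proposition~\ref{topJ}, this gives a smooth $G$-manifold $X'$ which is equivariantly homeomorphic to $X$.

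The circle lifts to $|G|/2$ circles in $X$, and $X'$ is obtained by replacing a neighborhood of each with $\wt E_J$. Applying Proposition~\ref{trivial} to one circle at a time shows that $X'$ is diffeomorphic to $X$.

Now consider only the action of $\sigma$. The lifted circles not preserved by $\sigma$ come in pairs, and each pair projects to a nullhomotopic circle in $X^\circ/\sigma$. By Proposition~\ref{trivial}, the surgeries along these pairs do not change the equivariant diffeomorphism type of $(X,\sigma)$. At least one lifted circle is preserved by $\sigma$, and Proposition~\ref{growth} applies to each such circle. Hence
\[ D(X',\sigma)\ge3D(X,\sigma)>0. \]
The new action again satisfies the hypotheses of the theorem. Iterating, we obtain equivariantly homeomorphic actions on $X$ for which $D(X,\sigma)$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
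Choose an involution $\sigma\in G$ and take $N$ and $h$ from Proposition~\ref{three}. Then $G$ acts freely on the simply connected irreducible manifold $X=X(N)$. The number $r$ of boundary components of $N$ is divisible by $|G|$, so $b^+(X)=2r-1\equiv3\pmod4$.

Let $\kappa$ be Poincar\'e dual to $S^1\x h$. Then $\sigma^*\kappa=-\kappa$ and $\kappa^2=0=2e(X)+3\sign(X)$. By \eqref{MT}, $SW_X(\kappa)$ is odd. So Theorem~\ref{criterion} applies.
\end{proof}

For part (b) we compare several copies of $G$ inside a larger group, somewhat as in Sunada's method \cite{Su}. Knot surgery will destroy the smooth conjugacies between them while keeping the topological ones.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Assume $n\ge2$. Let $\Pi=G_1\x\dots\x G_n$ be the product of $n$ copies of $G$, and let $\Gamma=\Pi\rtimes S_n$. This group has even order, so Proposition~\ref{three} gives a manifold $N$ such that $\Gamma$ acts freely on $X_0=X(N)$ and $\sw_{X_0}\ne0$. The $n$ actions of $G$ on $X_0$ given by the factors $G_i$ are conjugate by elements of $\Gamma$.

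The representation $H_1(N;\Q)$ contains $\Q[\Gamma]$. Indeed, the action is free and $e(N)=0$, so the Lefschetz formula gives $H_1\cong H_0\oplus H_2$ as representations. The right side contains the permutation representation on the boundary components, which is free. Choose $x\in\HH(N)$ with linearly independent translates, and put
\[ y_j=\sum_{g\in G_j}gx,\qquad V_j=\operatorname{span}_{\Q}\{\gamma y_j:\gamma\in\Pi\}. \]
Then $G_i$ acts trivially on $V_j$ if and only if $i=j$. Moreover, $\gamma y_j$ and $\gamma'y_{j'}$ are proportional only if $j=j'$ and $\gamma G_j=\gamma'G_j$, in which case they are equal.

Represent the $y_j$ by knots $k_j\subset N$ all of whose $\Pi$-translates are disjoint. Let $b$ be a positive integer greater than the multiplicity of every irreducible factor of $\sw_{X_0}$ in the unique factorization domain $\C[H_2(X_0)]$. Let $K_j$ be the connected sum of $jb$ square knots. It is slice, and
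\[ \Delta_{K_j}(t)=(t-1+t^{-1})^{2jb}. \]

In $X_0/\Pi$, perform knot surgery with $K_j$ along the image of $S^1\x k_j$ for each $j$, gluing $m_{K_j}$ to the first factor. That circle can be slid into a cap, so it is nullhomotopic in the complement of the tori. By Proposition~\ref{slice}, applied to one torus at a time, the universal cover $X$ of the result is $\Pi$-equivariantly homeomorphic to $X_0$. Thus the free actions of $G_1,\dots,G_n$ on $X$ are equivariantly homeomorphic.

The manifold $X$ is obtained from $X_0$ by knot surgery along all the tori $S^1\x\gamma k_j$. Under the natural equivariant identification of $H_2(X)$ with $H_2(X_0)$,
\[ \sw_X=\sw_{X_0}\prod_{j=1}^n\ \prod_{\gamma\in\Pi/G_j}\big(t^{2\gamma y_j}-1+t^{-2\gamma y_j}\big)^{2jb|G|}. \]
This is nonzero and supported in the isotropic subgroup $\HH(N)$. So $X$ is irreducible, as in \S\ref{link}.

Up to a unit, each trinomial in this formula is a product of distinct irreducible binomials $t^u-c$, where $c\in\C^*$ and $u$ is a primitive class on the line through $\gamma y_j$. The binomials belonging to a given $j$ are exactly the irreducible factors of $\sw_X$ whose multiplicity lies in the interval $[\,2jb|G|,\ 2jb|G|+b\,)$. Their directions $u$ span $V_j$.

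A diffeomorphism of $X$ preserves orientation, since $\sign(X)\ne0$, and so it preserves $\sw_X$ up to sign. It therefore preserves every $V_j$. For $i\neq j$, the group $G_j$ acts trivially on $V_j$ and $G_i$ does not. Hence they are not conjugate in $\Diff(X)$.
\end{proof}

\section{Branched covers: Twist-rim surgery without a disk}

We recall what is needed about the relative invariant of $(Y,\Sig_0)$ from \cite{FS1} and \cite[\S4]{FSS}. First blow up until $\Sig_0$ has self-intersection zero. In genus one, the invariant is the Seiberg-Witten invariant of the fiber sum with $E(1)$. In genus $g\ge2$, it is the finite formal sum of the monopole counts on the exterior of $\Sig_0$, over the relative spin$^c$ structures with $\langle c_1,\Sig_0\rangle=2g-2$.

In both cases, the number of nonzero terms is an invariant of the oriented pair. Twist-rim surgery with a knot $K$ along a nonseparating loop multiplies the invariant by $\Delta_K(t^{2[R]})$, where $R$ is the rim torus. The class $[R]$ has infinite order because $H_3(Y)=0$. Neither the definition nor this formula involves the fundamental group of the complement of $\Sig_0$.

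\begin{proof}[Proof of Theorem~\ref{branched}]
Let $X$ be the branched cover. Let $C\subset\Sig_0$ be the given loop, $C'$ its nullhomotopic pushoff, and $\mu$ the meridian of $\Sig_0$, of order $d>1$ in $G$. Let $K$ be the connected sum of $n$ square knots.

Perform $1$-twist-rim surgery along $C$. This is knot surgery along the rim torus $R=C'\x\mu$, with $m_K$ glued to $\mu$ and $m_K+\theta$ glued to $C'$. Equivalently, it replaces a neighborhood $S^1\x(B^3,B^1)$ of $C$ in $(Y,\Sig)$ by $S^1\x(B^3,K')$, where $K'$ is the knotted arc obtained from $K$ and the $S^1$ factor is $\theta$. The ambient manifold remains $Y$.

The torus $R$ lies in a tubular neighborhood of $\Sig_0$, so the outward pushoff of $C'$ is nullhomotopic in the complement of $\Sig\cup R$. Apply Proposition~\ref{slice} to the exterior of $\Sig$. It shows that the new surface has complement with fundamental group $G$, and that its branched cover $X_n$ is equivariantly homeomorphic to $X$.

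We next identify $X_n$ smoothly. In $G$ we have $m_K=\mu$ and $\theta=\mu^{-1}$, and the fundamental group of $S^1\x(B^3\sm K')$ has image $\langle\mu\rangle$. So the preimage of $S^1\x B^3$ in $X_n$ has $|G|/d$ components. Each is a bundle over $S^1$ whose fiber is the punctured $d$-fold branched cover of $K$, and whose monodromy is the canonical deck transformation or its inverse. By Zeeman's theorem \cite{Z}, this bundle is the exterior of a twist-spun knot, which is Gluck trivial. The corresponding components in $X$ are copies of $S^1\x B^3$. Since $X$ is simply connected, Proposition~\ref{trivial} gives $X_n\cong X$.

Finally, the relative invariant of the surgered component is a nonzero multiple of $(t^{2[R]}-1+t^{-2[R]})^{2n}$. A nonzero Laurent polynomial in one variable with a root of multiplicity at least $2n$ in $\C^*$ has more than $2n$ terms. Applying this to one coset of $\Z[R]$, the subgroup generated by $[R]$, shows that the invariant has more than $2n$ terms.

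The action determines the smooth pair consisting of $Y$ and the branch set. Hence it determines the largest number of terms in the relative invariant of an oriented branch component, taken over the components for which that invariant is defined. For $X_n$ this number exceeds $2n$, so infinitely many of the actions are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Choose nontrivial generators $g_1,\dots,g_s$ of $G$ with product $1$. They define a surjection
\[ \pi_1(S^2\sm\{p_1,\dots,p_s\})\to G. \]
Choose finitely many loops, at least two and including a constant loop, which normally generate the kernel. After a perturbation, their graphs form a closed braid in $S^1\x S^2$ which misses the circles $S^1\x\{p_i\}$. Let $N$ be the exterior of this braid, and put
\[ Y=X(N),\qquad \Sig=\bigcup_i S^1\x S^1\x\{p_i\}. \]
The caps kill both circle factors and the chosen loops. Thus $Y$ is simply connected and $\pi_1(Y\sm\Sig)=G$.

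Let $\Sig_0$ be the first component of $\Sig$. It is a torus of self-intersection zero with meridian $g_1$, and its first circle factor has a nullhomotopic pushoff. The fiber sum of $Y$ with $E(1)$ along $\Sig_0$ is $X(N')$, where $N'$ is the exterior of a braid with one more strand. A fibered $3$-manifold has nonzero Alexander polynomial, so the relative invariant is nontrivial by \eqref{MT}. Theorem~\ref{branched} now gives an infinite exotic family on the branched cover.

This cover is $X(\wt N)$, where $\wt N$ is the corresponding branched cover of $N$. Since $\wt N$ also fibers over $S^1$, the manifold $X(\wt N)$ has nontrivial Seiberg-Witten invariant and is irreducible. Each action is free outside the preimage of the branch tori, which is a disjoint union of tori.
\end{proof}

\section{Final comments}

By Hitchin's theorem \cite{Hi}, an Einstein $4$-manifold homeomorphic to the Enriques surface is diffeomorphic to it. Theorem~\ref{criterion} therefore gives infinitely many free quotients of the standard $K3$ surface which carry no Einstein metric.

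We do not know whether a group of odd order, even $\Z_3$, has an infinite exotic family of free actions on a simply connected manifold with nontrivial Seiberg-Witten invariant. The proof of Theorem~\ref{main}(a) needs an involution to combine with complex conjugation of spinors. In the proof of Theorem~\ref{main}(b), the second Betti number of the manifold grows with the size of the family. Our results also leave untouched the question in \cite{FSS} about exotic actions of $\Z_d$, $d>2$, which are trivial on homology.

\end{document}
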